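\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\allowdisplaybreaks

\begin{document}

\title[Sharp regularity near a cusp]{Sharp gradient and Hessian regularity in elliptic transmission problems near a point cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integrability of the gradient and of the Hessian for elliptic transmission problems near an axisymmetric cusp in $\R^d$. The coefficients are piecewise Lipschitz and have arbitrary contrast. The $W^{1,p}$ theory holds for all $1<p<\infty$, and the gradient is bounded under a Dini condition which is also necessary. For $d\ge3$, piecewise maximal $W^{2,q}$ regularity holds for $q<d-1$ and fails for $q=d-1$. For the cusp $z=|y|^\theta$ and a smooth bulk source, the exact thresholds for the Hessian are $d-1+\theta$ outside the peak and $(d-1+\theta)/(3\theta-2)^+$ inside it. We also find the exact planar thresholds. Sources on the interface are included in the estimates that hold on both sides of it.
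\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the transmission problem
\begin{align}
\label{P1} -\divv(\kappa\nabla u)&=f\quad\text{in }\Omega\setminus S,\\
\label{P2} [\![-\kappa\nabla u]\!]\cdot\nu=Q,\qquad [\![u]\!]&=0\quad\text{on }S,
\end{align}
in a ball $\Omega=B_{R_0}\subset\R^d$, $d\ge2$, when $S$ has a cusp at the origin. We write $n=d-1$, $x=(y,z)\in\R^n\times\R$, and
\[
\Omega_2=\{x\in\Omega: z>0,\ |y|<\rho(z)\},\qquad S=\Omega\cap\partial\Omega_2,\qquad \Omega_1=\Omega\setminus\overline{\Omega_2}.
\]
The model case is the \emph{power cusp} $\rho(z)=z^{1/\theta}$, $0<\theta<1$. In $\Omega_i$ we have $\kappa=\kappa_i$, where $\kappa_1,\kappa_2$ are symmetric Lipschitz matrix fields on $\Omega$ with $k_0I\le\kappa_i\le k_1I$ and $0<k_0\le1\le k_1$. The surface source is the trace of a function in $W^{1,s}(\Omega)$, also called $Q$. A \emph{local weak solution} is a function $u\in W^{1,t}_\loc(\Omega)$, for some $t>1$, with
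\[
-\divv(\kappa\nabla u)=f-Q\,da
\]
in the sense of distributions, where $da$ is the surface measure on $S$. We ask for which exponents $\nabla u$ and $D^2u$ are integrable up to the tip.

\medskip
{\bf State of the art and contribution:}
The closest work is that of Bothe, Druet and Haller \cite{BDH}. Their Theorem 1.1 gives $D^2u\in L^q$ for $q<dp/(d+p)$, where $p$ is below the Meyers exponent $p_0$ of $\kappa$ and the data satisfy additional weighted conditions. Their Theorem 1.2 raises the exponents with the help of the De Giorgi--Nash exponent $\alpha_0$. These bounds deteriorate as the contrast grows. For instance, the Hessian threshold in $\Omega_1$ is $\min\{p_0,d/(2-\alpha_0)\}$.

For smooth subdomains that touch each other, piecewise Schauder estimates are due to Li and Vogelius \cite{LV}, Li and Nirenberg \cite{LN}, and Dong and Xu \cite{DX1,DX2}. They rest on a locally layered geometry, as does the $W^{1,p}$ theory of Dong and Kim \cite{DK}. A planar cusp is layered, so the gradient bounds below are essentially known for planar power cusps; see also \cite[Section 8]{MOV} and the asymptotic analysis in \cite{MN}. For $d\ge3$ a point cusp is a thin needle, which is not layered.

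We show that neither $p_0$ nor $\alpha_0$ plays a role at a cusp, and we find the exact thresholds in both subdomains. The peak $\Omega_2$ turns out to be the more regular one.

Several ideas are borrowed. The $W^{1,p}$ estimate follows the method of Caffarelli and Peral \cite{CP} and Shen \cite{Sh}, in the weighted form of \cite{AM}. Section \ref{power} uses a Campanato iteration with correctors, as in \cite{AL}, and the correctors are modelled on Eshelby's solution for an ellipsoid \cite{E}. The principle that regularity in $\Omega_2$ is governed by the potential of its indicator function is familiar from $T(1)$ theorems on Lipschitz domains \cite{PT}. The special role of the planar cusp of order $3/2$ is known from the theory of Schwarz functions \cite{Sa}.

We do not treat conical points, which are also considered in \cite{BDH}, or solutions that are merely in $W^{1,1}$.

\medskip
{\bf Notation and assumptions:}
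The following conditions on $\rho$ will occur.
\begin{enumerate}
\item[(C1)] $\rho\in C^1([0,R_0])\cap C^2(]0,R_0])$, $\rho(0)=\rho'(0)=0$, $\rho(z)>0$ for $z>0$, and $\rho\rho''$ is bounded.
\item[(C2)] There is $0<\theta<1$ with $0\le z\rho'\le\rho/\theta$, and $z^2|\rho''|\le C\rho$.
\item[(D)] $\int_0^{R_0}(\rho(z)/z)^{d-1}\,dz/z<\infty$.
\end{enumerate}
Power cusps satisfy all three. Condition (C2) implies $\rho(z)\ge cz^{1/\theta}$ and $\rho(2z)\le C\rho(z)$. In \cite{BDH} the interface is the graph of $\sigma=\rho^{-1}$. Their conditions (A1)--(A3), together with the concavity of $\sigma$ used in their Lemma 2.1, give $0\le\rho\rho''\le(1-\theta)(\rho')^2$. Then $(\rho/\rho')'\ge\theta$, and (C1), (C2) follow.

For a set $E$ we write $\|h\|_{p,E}=(|E|^{-1}\int_E|h|^p)^{1/p}$. We denote by $\chi$ the indicator function of $\Omega_2$, by $\Gamma_A$ the fundamental solution of $\divv(A\nabla\cdot)$, and we put $\Gamma=\Gamma_I$. Constant matrices $A$ are symmetric with $k_0I\le A\le k_1I$. The Hessian of a solution is always taken off $S$. By $L^q_\loc(\Omega_i)$ we mean $L^q(\Omega_i\cap\Omega')$ for all $\Omega'\subset\!\subset\Omega$, and similarly for $\Omega\setminus S$. Finally, $a/0=\infty$ for $a>0$.

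\medskip
{\bf Statement of the main results:}
The first result concerns the gradient.

\begin{theo}\label{Tgrad}
Assume {\rm(C1)}.
\begin{enumerate}[\rm(a)]
\item Let $1<t,p<\infty$ and $F\in L^p(\Omega)$. If $u\in W^{1,t}_\loc(\Omega)$ solves $-\divv(\kappa\nabla u)=\divv F$, then $\nabla u\in L^p_\loc(\Omega)$. In particular, a local weak solution with $f\in L^s$, $Q\in W^{1,s}$, $1<s<d$, has $\nabla u\in L^{ds/(d-s)}_\loc(\Omega)$.
\item If {\rm(C2)} and {\rm(D)} hold, $Q=0$ and $f\in L^s$ with $s>d$, then every local weak solution has $\nabla u\in L^\infty_\loc(\Omega)$.
\end{enumerate}
\end{theo}

The second result gives the Hessian on both sides of $S$. For $d\ge3$ and $s\ge d-1$ put
\[
q_*(s)=\frac{d-1+\theta}{1+\theta\,(d/s-1)^+}.
\]
Thus $q_*(d-1)=d-1$, and $q_*(s)=d-1+\theta$ for $s\ge d$.

\begin{theo}\label{Thess}
Assume {\rm(C1)}. Let $u$ be a local weak solution with $f\in L^s(\Omega)$ and $Q\in W^{1,s}(\Omega)$, $1<s<\infty$. Then $D^2u\in L^q_\loc(\Omega\setminus S)$ in each of the following cases:
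\begin{enumerate}[\rm(a)]
\item $d\ge3$ and $q=s<d-1$;
\item $d\ge3$, {\rm(C2)} holds, $s\ge d-1$ and $q<q_*(s)$;
\item $d=2$, {\rm(C2)} holds and $q=s<2$.
\end{enumerate}
\end{theo}

Without a surface source, more is true inside the peak, and in the plane also outside it. Define
\[
q_1=\frac{2\theta}{(2\theta-1)^+}\quad(d=2),\qquad
q_2=\begin{cases}
(d-1+\theta)/(3\theta-2)^+ & \text{if } d\ge3,\\
(1+\theta)/(2\theta-1)^+ & \text{if } d=2,\ \theta\ne2/3,\\
\infty & \text{if } d=2,\ \theta=2/3.
\end{cases}
\]

\begin{theo}\label{Tpower}
Let $\rho(z)=z^{1/\theta}$, and let $u$ be a local weak solution with $Q=0$ and $f\in L^q(\Omega)$, $q>1$. If $q<q_2$, then $D^2u\in L^q_\loc(\Omega_2)$. If $d=2$ and $q<q_1$, then $D^2u\in L^q_\loc(\Omega_1)$.
\end{theo}

By the closed graph theorem, each of these assertions comes with a linear estimate in terms of the data and a $W^{1,t}$ norm of $u$. For $Q=0$ the class of problems is invariant under $C^{1,1}$ diffeomorphisms, so the assertions carry over to $C^{1,1}$ images of $S$. The last result shows that the thresholds are exact and are not attained.

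\begin{theo}\label{Tsharp}
In {\rm(a)--(d)} let $\kappa_1=I$, $\kappa_2=kI$ with $0<k\ne1$, and $Q=0$. Except in {\rm(d)}, let $\rho(z)=z^{1/\theta}$. In each case there is an $H^1$ solution near the origin that has the stated defect in every neighbourhood of the origin.
\begin{enumerate}[\rm(a)]
\item $d\ge3$, $s\ge d-1$, $f\in L^s$, and $D^2u\notin L^{q_*(s)}(\Omega_1)$. For $s\ge d$ one can take $f=0$.
\item $q_2<\infty$, $f=0$, and $D^2u\notin L^{q_2}(\Omega_2)$.
\item $d=2$, $q_1<\infty$, $f=0$, and $D^2u\notin L^{q_1}(\Omega_1)$.
\item $k<1$, $\rho$ is any profile that satisfies {\rm(C1)} but not {\rm(D)}, $f=0$, and $\nabla u\notin L^\infty$.
\item $d=2$, $\kappa=I$, $f=0$, $Q=1$, and $D^2u\notin L^2(\Omega_1)$.
\end{enumerate}
\end{theo}

\begin{rem}
Consider a power cusp with $Q=0$. Then $f\in L^2$ implies piecewise $H^2$ regularity in every dimension except $d=3$. For $d=3$ this implication is false, but $f\in L^s$ with any $s>2$ suffices.
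\end{rem}

\begin{rem}
Theorem 1.1 of \cite{BDH} is printed with $\kappa\in C^{0,1}(\Omega)$, while its proof deals with piecewise Lipschitz $\kappa$. We use the latter reading. Its hypotheses imply those of Theorem \ref{Thess} with $s=dp/(d+p)$. If $s<d-1$ or $d=2$, we reach the endpoint $q=s$ without the weighted conditions and without the restriction $p<p_0$.

For $d\ge3$ and $s>d-1$, the range $q<s$ stated in \cite{BDH} is too large when the contrast is small. Indeed, the Meyers exponent tends to infinity as $k\to1$, so that range approaches $q<d$, which contradicts Theorem \ref{Tsharp}(a). The dimension reduction in \cite{BDH} bounds the trace of a compactly supported function on the unit sphere by the $L^s(\R^{d-1})$ norm of its gradient, uniformly in the support. This requires $s<d-1$.
\end{rem}

\section{Gradient regularity}\label{grad}

Away from the origin the regularity is classical (Lemma \ref{local}), so only a small ball $B_{R_1}$, $R_1<1$, matters. We modify $\rho$ and $\kappa_i$ outside this ball. Thus we assume that $\rho$ is defined on $[0,\infty[$, is eventually constant, and satisfies $|\rho'|\le1$. Using a radial cut-off, we also assume that the $\kappa_i$ are defined on $\R^d$ and equal $I$ outside $B_{2R_1}$. A solution with $f=0$ and $Q=0$ is called \emph{homogeneous}.

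The local length scale of the problem is
\[
\ell(x)=|y|+\rho(z)\quad(z\ge0),\qquad \ell(x)=|y|+|z|\quad(z<0).
\]
It is Lipschitz, and $|y|\le\ell(x)\le2|x|$. Let $c_0>0$ be a small constant. A ball $B_r(x)$ is \emph{admissible} if $r\le c_0\ell(x)$. When $d=2$ and (C2) holds, we also admit $r\le c_0|x|$ for $|x|\le R_1$. On admissible balls, the piecewise $W^{2,q}$ estimate of Lemma \ref{local} holds with a uniform constant.

\begin{lemma}\label{decay}
Let $v\in H^1(B_r(x))$ be a homogeneous solution, and put $m(r)=\|\nabla v\|_{2,B_r(x)}$.
\begin{enumerate}[\rm(a)]
\item There is $\alpha=\alpha(d,k_0,k_1)>0$ with the following property. For each constant matrix $A$ there is $b\in\R^d$ with $|b|\le Cm(r)$ and
\[
\|\nabla v-b\|_{2,B_{\lambda r}(x)}\le C\big(\lambda+\lambda^{-d/2}\|\kappa-A\|_{2,B_r(x)}^\alpha\big)\,m(r)\qquad(0<\lambda\le1/4).
\]
\item For every $\delta>0$ and $x\notin S$ we have $|\nabla v(x)|\le C_\delta(1+r/\ell(x))^\delta\,m(r)$.
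\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v_0$ solve $\divv(A\nabla v_0)=0$ in $B_{r/2}(x)$ with the boundary values of $v$. Meyers' estimate \cite{Me} gives $\|\nabla v\|_{p,B_{r/2}(x)}\le Cm(r)$ for some $p>2$. By the energy estimate and H\"older's inequality,
\[
\|\nabla(v-v_0)\|_{2,B_{r/2}(x)}\le C\|\kappa-A\|_{2,B_r(x)}^{1-2/p}\,m(r).
\]
Take $b=\nabla v_0(x)$ and use the interior estimates for $v_0$.

(b) By (a), there are $\lambda,\eta>0$ such that $m(\lambda r')\le\lambda^{-\delta}m(r')$ whenever $\|\kappa-A\|_{2,B_{r'}(x)}\le\eta$ for some $A$. Let $K$ be large. For $r'\ge K$ this condition holds with $A=I$. For $K\ell(x)\le r'\le1/K$ take $A=\kappa_1(x)$. Then $|\kappa-A|\le C(r'+\chi)$ in $B_{r'}(x)$, and
\[
\|\chi\|^2_{2,B_{r'}(x)}\le C\Big(\frac{\ell(x)}{r'}+\sup_{0<z'<z^++r'}|\rho'(z')|\Big)^n.
\]
Since $\rho(z^+)\le K^{-2}$ and $\rho'(0)=0$, this tends to zero uniformly as $K\to\infty$. Fix $K$ accordingly.

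Now iterate along the radii $\lambda^jr\ge c_0\ell(x)$. Only boundedly many of them lie in $[c_0\ell(x),K\ell(x)]\cup[1/K,K]$, and for those we use $m(\lambda r')\le\lambda^{-d/2}m(r')$. On the remaining admissible ball, apply the supremum bound of Lemma \ref{local}.
\end{proof}

For $F\in L^2(\R^d;\R^d)$ put $\T F=\nabla w$, where $w\in\dot H^1(\R^d)$ solves $-\divv(\kappa\nabla w)=\divv F$. We use the following result \cite[Theorem 3.14]{AM}. Let $1\le p_1<p<p_2<\infty$, and let $T$ be a bounded linear operator on $L^{p_1}(\R^d)$. Suppose that
\begin{equation}\label{RH}
\|TF\|_{p_2,B}\le C\|TF\|_{p_1,2B}
\end{equation}
for all balls $B$ and all bounded, compactly supported $F$ vanishing on $4B$. Then $T$ is bounded on $L^p(\omega\,dx)$ for every weight $\omega\in A_{p/p_1}\cap RH_{(p_2/p)'}$. Every Muckenhoupt weight $\omega\in A_p$ lies in this class if $p_1$ is close to $1$ and $p_2$ is large.

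\begin{prop}\label{CZ}
Assume {\rm(C1)}. Then $\T$ is bounded on $L^p(\omega\,dx)$ for all $1<p<\infty$ and $\omega\in A_p$. Moreover, if $1<t\le p<\infty$ and $u\in W^{1,t}(B)$ solves $-\divv(\kappa\nabla u)=\divv F$ in a ball $B$, then
\begin{equation}\label{locCZ}
\|\nabla u\|_{p,B/2}\le C\big(\|\nabla u\|_{t,B}+\|F\|_{p,B}\big),
\end{equation}
with $C$ independent of $B$.
\end{prop}

\begin{proof}
Let $B$ have radius $r$ and let $F$ vanish on $4B$. Lemma \ref{decay}(b) gives $|\T F(x)|\le C(1+r/|y|)^\delta\|\T F\|_{2,2B}$ in $B$. Taking $\delta p_2<n$, we obtain \eqref{RH} with $p_1=2$ and any finite $p_2$. So $\T$ is bounded on $L^p$ for $p\ge2$. Since $\T$ is self-adjoint, it is bounded for all $p\in\,]1,\infty[$. By duality, a compactly supported $W^{1,t}$ solution with right-hand side $\divv F$, $F\in L^t$, has gradient $\T F$.

Let $\zeta\in C_c^\infty(B)$ and let $c$ be the mean of $u$ over $B$. The function $\zeta(u-c)$ solves the equation with right-hand side
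\[
\divv\big(\zeta F-(u-c)\kappa\nabla\zeta\big)-(F+\kappa\nabla u)\cdot\nabla\zeta .
\]
The last term has mean zero, so it is the divergence of a field in $W^{1,t}_0(B)$. By Sobolev's embedding, the integrability of $\nabla u$ improves by one Sobolev step, up to $p$. Finitely many steps give \eqref{locCZ}, and each step is scale invariant.

Finally, \eqref{locCZ} gives \eqref{RH} for every $p_1>1$. The weighted estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgrad}{\rm(a)}]
The first claim is \eqref{locCZ}. For the second, note that $da(S\cap B_r(x))\le Cr^n$ for all balls. Adams' trace inequality \cite[Section 7.2]{AH} therefore gives $\|\phi\|_{L^{np/(d-p)}(S)}\le C\|\nabla\phi\|_{L^p(\R^d)}$ for $1<p<d$. Let $s^*=ds/(d-s)$, and apply this to $Q$ with $p=s$ and to test functions with $p=(s^*)'$. The two trace exponents are conjugate. Hence, locally, $f-Q\,da=\divv F$ with $F\in L^{s^*}$.
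\end{proof}

For the Lipschitz bound, and again in Section \ref{power}, we quantify the thinness of the cusp. For $0<R\le R_1/2$ put
\[
P_R=\Omega_2\cap\{z<R\},\qquad \varpi(R)=\sup_{0<z<R}\Big(\frac{\rho(z)}z\Big)^{n/2}+\int_0^R\Big(\frac{\rho(z)}z\Big)^n\frac{dz}z .
\]
Under (D), $\varpi(R)\to0$ as $R\to0$. We shall use the estimate
\begin{equation}\label{SI}
\|D^2\Gamma_A*G\|_{2,B_r(x_0)}\le C\|G\|_{2,B_{2r}(x_0)}+C\int_{|x-x_0|>2r}\frac{|G(x)|}{|x-x_0|^d}\,dx,
\end{equation}
which follows from the $L^2$ boundedness of the singular integral and the size of its kernel.

\begin{lemma}\label{thin}
Assume {\rm(C1)}, {\rm(C2)} and {\rm(D)}. Let $0<|x_0|<R$, $r\ge\ell(x_0)$, and $|G|\le 1_{P_R}\,(1+|x_0|/|x|)^{1/4}$. Then
\[
\|D^2\Gamma_A*G\|_{2,B_r(x_0)}\le C\big((\ell(x_0)/r)^{n/2}+\varpi(R)\big),
\]
with $C$ independent of $R$, $r$ and $x_0$.
\end{lemma}

\begin{proof}
Write $x_0=(y_0,z_0)$. Either $z_0\ge|x_0|/2$ or $\ell(x_0)\ge|x_0|/2$. In both cases $\rho(2|x_0|)\le C\ell(x_0)$. Also, the means of $(1+|x_0|/|z|)^{1/2}$ over $]z_0-r',z_0+r'[$ are bounded for $r'\ge\ell(x_0)$. So the part $G_1$ of $G$ in $\{z\le2|x_0|\}$ satisfies $\|G_1\|_{2,B_{r'}(x_0)}\le C(\ell(x_0)/r')^{n/2}$ for these $r'$. By dyadic summation it contributes $C(\ell(x_0)/r)^{n/2}$ to \eqref{SI}. On the rest of $P_R$ we have $|G|\le2$ and $|x-x_0|\ge z/2$, so the contribution is at most $C\varpi(R)$.
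\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgrad}{\rm(b)}]
Locally $f=\divv F$ with $F$ bounded, so $\nabla u\in L^p_\loc$ for all $p<\infty$. Lemma \ref{local} gives
\begin{equation}\label{point}
|\nabla u(x_0)|\le C\big(\|\nabla u\|_{2,B_{c_0\ell(x_0)}(x_0)}+1\big).
\end{equation}
Since $\ell(x)\ge c|x|^{1/\theta}$, H\"older's inequality with large $p$ yields $|\nabla u|\le C|x|^{-1/4}$. Put $\omega_\varepsilon=\min\{1,|x|/\varepsilon\}^{1/4}$. Then $M_\varepsilon=\sup_{B_{2R}\setminus S}\omega_\varepsilon|\nabla u|$ is finite.

Let $K\ge1$, $|x_0|\le R/(6K)$, $r=K\ell(x_0)$ and $A=\kappa_1(x_0)$. Then $B_r(x_0)\subset B_{R/2}$. In $B_R$ we have
\[
\nabla u=-D^2\Gamma_A*\big(1_{P_R}(\kappa_2-\kappa_1)\nabla u\big)-D^2\Gamma_A*\big(1_{B_R}(\kappa_1-A)\nabla u\big)-\nabla\Gamma_A*(1_{B_R}f)+\nabla u_1,
\]
where $\divv(A\nabla u_1)=0$ in $B_R$. The last three terms have $L^2$ means over $B_r(x_0)$ bounded by a constant $C_R$. For the second term this follows from \eqref{SI}, since $|\kappa_1-A|\le C|x-x_0|$ and $\nabla u\in L^s$ with $s>d$.

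For the first term use Lemma \ref{thin} and $\omega_\varepsilon(x_0)/\omega_\varepsilon(x)\le(1+|x_0|/|x|)^{1/4}$. We obtain
\[
\omega_\varepsilon(x_0)\|\nabla u\|_{2,B_r(x_0)}\le C\big(K^{-n/2}+\varpi(R)\big)M_\varepsilon+C_R .
\]
By \eqref{point}, H\"older's inequality and \eqref{locCZ} with $p=4d$, we also have $|\nabla u(x_0)|\le CK^{1/4}(\|\nabla u\|_{2,B_r(x_0)}+1)$. The points with $|x_0|>R/(6K)$ are covered by \eqref{point}. Hence
\[
M_\varepsilon\le CK^{1/4}\big(K^{-n/2}+\varpi(R)\big)M_\varepsilon+C_{K,R},
\]
with $C$ independent of $K$, $R$ and $\varepsilon$. Choose $K$ large and then $R$ small, absorb the first term, and let $\varepsilon\to0$.
\end{proof}

\section{Hessian regularity with sources on the interface}\label{hess}

Since $\ell$ is Lipschitz and positive off the origin, there are balls $B_j=B_{c_0\ell(x_j)}(x_j)$ of bounded overlap such that the balls $B_j/4$ cover $\R^d\setminus\{0\}$. For those near the origin, Lemma \ref{local} with $t=q$ gives
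\begin{equation}\label{Whit}
\int_{B_j/2}|D^2u|^q\le C\int_{B_j}\Big(|f|^q+|\nabla Q|^q+\frac{|\nabla u|^q+|Q|^q}{\ell^q}\Big).
\end{equation}
If $d=2$ and (C2) holds, the same is true with $|x|$ in place of $\ell$, both in the covering and in the estimate.

\begin{proof}[Proof of Theorem \ref{Thess}{\rm(a)} and {\rm(c)}]
Put $\omega=|y|$ in case (a) and $\omega=|x|$ in case (c). In the stated range, $\omega^{-s}\in A_s$ and Hardy's inequality $\|\phi/\omega\|_{L^s}\le C\|\nabla\phi\|_{L^s}$ holds. By \eqref{Whit}, it suffices to show that $\nabla u/\omega\in L^s$ near the origin. After a cut-off, $f$ and $Q$ are supported in $B_{R_1}$, and $u$ still solves the problem near the origin.

We first write $Q\,da=\divv F_1+f_1$ with
\[
|F_1|\le C|Q|,\qquad |f_1|\le C(|\nabla Q|+|Q|/\omega).
\]
For $d\ge3$, let $\mathbf n=(y/\rho,-\rho')/\sqrt{1+(\rho')^2}$. This field extends the outer normal of $\Omega_2$, and $|\divv\mathbf n|\le C/\rho\le C/|y|$ in $\Omega_2$. Take $F_1=-\chi Q\mathbf n$ and $f_1=\chi\divv(Q\mathbf n)$. For $d=2$, let $g=\sqrt{1+(\rho')^2}\,{\rm sign}(y)\,1_{\{z>0,\,|y|>\rho(z)\}}$, so that $\partial_yg=da$. Take $F_1=gQe_1$ and $f_1=-g\,\partial_yQ$.

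Thus $f-Q\,da=\divv F$ with $F=\nabla\Gamma*(f-f_1)-F_1$. The Calder\'on--Zygmund and Hardy inequalities give $F/\omega\in L^s$. By Proposition \ref{CZ}, $\T F=\nabla\tilde u$ satisfies $\nabla\tilde u/\omega\in L^s$. The difference $u-\tilde u$ is a homogeneous solution near the origin, so its gradient lies in every $L^p$. Since $1/\omega\in L^{s'}_\loc$ for some $s'>s$, H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thess}{\rm(b)}]
\emph{The case $s\ge d$.} Let $1<q<n+\theta$. We work in a small ball about the origin, where $\nabla u$ and $Q$ lie in every $L^p$, $p<\infty$. Let $\mathcal J$ be the set of $j$ such that $B_j/2$ meets $\overline{\Omega_2}$. The balls $B_j$, $j\in\mathcal J$, lie in a tube $T=\{|y|\le C\rho(z)\}$, on which $\ell$ is comparable to $\rho$. For $q<p<n+\theta$ we have
\[
\int_T\ell^{-p}\,dx\le C\int_0^{R_1}\rho^{n-p}\,dz<\infty,
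\]
because $\rho\ge cz^{1/\theta}$. By H\"older's inequality, the right-hand sides of \eqref{Whit} are summable over $\mathcal J$.

Take a partition of unity $\zeta_j\in C_c^\infty(B_j/2)$ with $|D^i\zeta_j|\le C\ell^{-i}$ for $i\le2$. Let $c_j$ be the mean of $u$ over $B_j$, and put
\[
w=\sum_{j\in\mathcal J}\zeta_j(u-c_j),\qquad v=u-w.
\]
By Poincar\'e's inequality and \eqref{Whit}, $D^2w\in L^q$ off $S$, and $\nabla w$ lies in every $L^p$. Near $\overline{\Omega_2}\setminus\{0\}$, the function $v=\sum c_j\zeta_j$ is smooth. On $\bigcup_{\mathcal J}B_j/2$ we have $D^2v=D^2u-D^2w\in L^q$. Outside this set we have $v=u$ and $\kappa=\kappa_1$.

Hence $\divv(\kappa_1\nabla v)$ is an $L^q$ function off the origin. The origin is removable, since $\nabla v\in L^p$ with $p>d/(d-1)$. The interior estimate for the Lipschitz coefficient $\kappa_1$ gives $v\in W^{2,q}_\loc$, and the claim follows.

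\emph{The case $n\le s<d$.} Fix $\zeta\in C_c^\infty(B_{R_1})$ equal to $1$ near the origin, and define
\begin{equation}\label{solop}
\nabla\tilde u=\T\big(\nabla\Gamma*(\zeta f-\zeta Q\,da)\big).
\end{equation}
By the cases already proved and the closed graph theorem, the linear map $(f,Q)\mapsto D^2\tilde u|_{B_{R_1}\setminus S}$ is bounded
\[
L^{s_0}\times W^{1,s_0}\to L^{s_0}\quad(1<s_0<n),\qquad L^d\times W^{1,d}\to L^{q_0}\quad(q_0<n+\theta).
\]
The point $(1/s,1/q_*(s))$ lies on the segment from $(1/n,1/n)$ to $(1/d,1/(n+\theta))$. Complex interpolation therefore gives $D^2\tilde u\in L^q$ for all $q<q_*(s)$. The first case applies to $u-\tilde u$, which is homogeneous near the origin.
\end{proof}

\section{Higher integrability for power cusps}\label{power}

From now on $\rho(z)=z^\gamma$ with $\gamma=1/\theta$, unless stated otherwise. Put
\[
\mu_1=\min\{1,\gamma-1\},\qquad \mu_2=\min\big\{1,\ \min\{2,n\}(\gamma-1)\big\},
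\]
except that $\mu_2=1$ if $d=2$ and $\gamma=3/2$. Then
\[
q_1=\frac2{1-\mu_1},\qquad q_2=\frac{1+n\gamma}{1-\mu_2}.
\]
These exponents come from the potential of the cusp, which is estimated in Lemma \ref{pot}.

Let $Q=0$ and $f\in L^q$ with $q>d$. By Theorem \ref{Tgrad}(b), $\nabla u$ is bounded. Let $u_0\in W^{2,q}(B_{R_1})$ solve $-\divv(\kappa_1\nabla u_0)=f$. Fix $d<t<q$, and put $\Psi=(M(1_{B_{R_1}}|D^2u_0|^t))^{1/t}\in L^q$, where $M$ is the uncentred maximal operator. Constants may depend on $u$ and $f$.

Let $R$ be small, and let $x_0=(0,z_0)$ with $0<z_0<R/4$. In this section $B_r$ stands for $B_r(x_0)$. We set
\begin{gather*}
A_i=\kappa_i(x_0),\qquad J=A_2-A_1,\qquad \kappa^0=A_1+\chi J,\qquad a=\nabla u_0(x_0),\\
N=\Gamma_{A_1}*1_{P_R},\qquad H=D^2N(x_0).
\end{gather*}
For $b\in\R^d$ define
\[
\hat b=(I+HJ)^{-1}b,\qquad U_b=b\cdot x-J\hat b\cdot\nabla N,\qquad w_b=u-u_0+a\cdot x-U_b .
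\]
By Lemma \ref{pot}(c), $|\hat b|\le C|b|$. For $|x|<R/2$ we have
\[
\divv(A_1\nabla U_b)=-\divv(\chi J\hat b),\qquad \nabla U_b=\hat b-(D^2N-H)J\hat b .
\]
It follows that $-\divv(\kappa\nabla w_b)=\divv F_b$ there, with
\begin{equation}\label{Fb}
F_b=(\kappa-\kappa_1)(\nabla u_0-a)-(\kappa_1-A_1)a+(\kappa-\kappa^0)\nabla U_b-\chi J(D^2N-H)J\hat b .
\end{equation}

\begin{prop}\label{excess}
Put $\beta=n(\gamma-1)/2$. Let $0<\mu<\min\{\mu_2,1-d/q+\beta\}$ and $0<\delta<1/2$. There are $K\ge4$, $R>0$ and $C$ such that the following holds. For $0<z_0<R/4$ and $K\rho(z_0)\le r\le R/4$, there is $b$ with $|b|\le C$ and
\[
\|\nabla w_b\|_{2,B_r}\le Cr\Big(r^{-\delta}z_0^{\mu-1}+\inf_{B_r}\Psi\Big).
\]
\end{prop}

\begin{proof}
All radii below lie in $[K\rho(z_0),R/4]$. We have
\begin{equation}\label{dens}
\|\chi\|_{2,B_r}\le C(\rho(z_0)/r)^{n/2}\quad(r\le z_0),\qquad \|\chi\|_{2,B_r}\le Cr^\beta\quad(r\ge z_0).
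\end{equation}
By this and Lemma \ref{thin},
\[
\|D^2N\|_{2,B_r}+\|\kappa-A_1\|_{2,B_r}\le\varepsilon,
\]
where $\varepsilon\to0$ as $K\to\infty$ and $R\to0$. Put $\mathcal E(r)=\min_b\|\nabla w_b\|_{2,B_r}$. Since $\nabla w_b=-b+D^2N\,J\hat b+O(1)$, the quantity $\mathcal E(r)$ and the minimising $b$ are bounded once $\varepsilon$ is small.

\emph{The right-hand side.} Lemma \ref{pot}(a) implies
\begin{equation}\label{Hosc}
|D^2N(x)-H|\le Cz_0^{\mu-1}|x-x_0|\qquad(x\in\Omega_2,\ |x|<R/2).
\end{equation}
To see this, integrate horizontally from $x$ to the axis, and then along the axis. The second piece gives $C|z^\mu-z_0^\mu|\le Cz_0^{\mu-1}|z-z_0|$. The first gives $C|y|z^{\mu-1}$. This is at most $Cz_0^{\mu-1}|y|$ if $z\ge z_0/2$, and at most $Cz_0^\mu\le Cz_0^{\mu-1}|z-z_0|$ otherwise.

Morrey's inequality gives $\sup_{B_r}|\nabla u_0-a|\le Cr\|D^2u_0\|_{t,B_r}$. So, for bounded $b$,
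\begin{equation}\label{Fest}
\|F_b\|_{2,B_r}\le Cr\big(z_0^{\mu-1}+\|\chi\|_{2,B_r}\|D^2u_0\|_{t,B_r}\big).
\end{equation}

\emph{One step.} Let $b$ be the minimiser at radius $r$. Write $w_b=v+w'$, where $v$ is a homogeneous solution in $B_r$ and $w'\in H^1_0(B_r)$. Then $\|\nabla w'\|_{2,B_r}\le C\|F_b\|_{2,B_r}$. Let $b'$ be the vector that Lemma \ref{decay}(a) assigns to $v$ and $A_1$. Since
\[
\nabla w_{b+b'}=(\nabla v-b')+\nabla w'+D^2N\,J\widehat{b'},
\]
we obtain
\[
\mathcal E(\lambda r)\le C\big(\lambda+\lambda^{-d/2}\varepsilon^\alpha+\varepsilon\big)\mathcal E(r)+C_\lambda\|F_b\|_{2,B_r},
\]
with constants independent of $K$ and $R$. Choose first $\lambda$, and then $K$ and $R$, so that the factor of $\mathcal E(r)$ is at most $\lambda^{1-\delta}$.

\emph{Iteration.} Apply this along the radii $r_j=\lambda^{-j}r\le R/4$. With \eqref{Fest} we get
\[
\frac{\mathcal E(r)}r\le Cr^{-\delta}z_0^{\mu-1}+C\sum_j\Big(\frac{r_j}r\Big)^\delta\|\chi\|_{2,B_{r_j}}\|D^2u_0\|_{t,B_{r_j}} .
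\]
By \eqref{dens} and $\delta<n/2$, the terms with $r_j\le z_0$ add up to at most $C\inf_{B_r}\Psi$. The other terms add up to at most
\[
Cr^{-\delta}\sum_{r_j>z_0}r_j^{\beta-d/q}\le Cr^{-\delta}\sum_{r_j>z_0}r_j^{\mu-1}\le Cr^{-\delta}z_0^{\mu-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpower}]
Let $i=2$, or let $i=1$ and $d=2$. Note that $q_i>d$. Assume first that $d<q<q_i$.

Take $z_0$, $r$ and $b$ as in Proposition \ref{excess}, with $\mu<\mu_i$. Let $\mathcal B\subset B_r$ be an admissible ball of radius comparable to $r$, on which $|x|$ is comparable to $z_0$. Apply Lemma \ref{local} to the equations $\divv(A_1\nabla\partial_jN)=\divv(\chi e_j)$. This gives $\|D^2N\|_{q,\mathcal B/2}+r\|D^3N\|_{q,\mathcal B/2}\le C$. From \eqref{Fb}, \eqref{Hosc} and Lemma \ref{pot}(a) we deduce
\[
r^{-1}\|F_b\|_{q,\mathcal B/2}+\|\nabla F_b\|_{q,\mathcal B/2}\le C\big(z_0^{\mu-1}+\|\Psi\|_{q,\mathcal B}\big),
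\]
where derivatives are taken off $S$.

Now apply Lemma \ref{local} to $w_b$ on $\mathcal B/2$, and use Proposition \ref{excess}. We have $D^2u=D^2w_b+D^2u_0-D^3N\,J\hat b$, and Lemma \ref{pot} bounds $D^3N$ in $\Omega_i$. Therefore
\begin{equation}\label{cell}
\int_{\Omega_i\cap\mathcal B/4}|D^2u|^q\le C\int_{\mathcal B}\big(r^{-\delta q}z_0^{(\mu-1)q}+\Psi^q\big).
\end{equation}

\emph{The domain $\Omega_2$.} Use those balls $\mathcal B=B_j$ of Section \ref{hess} that lie near the origin and for which $B_j/4$ meets $\Omega_2$. Let $z_0$ be the height of the centre, and $r=K\rho(z_0)$. The sum of \eqref{cell} is finite if $\int_0^1z^{n\gamma-\delta\gamma q+(\mu-1)q}\,dz<\infty$. Since $(1-\mu_2)q<1+n\gamma$ and $d<1+n\gamma$, there is $0<\mu<\min\{\mu_2,1-d/q\}$ with $(1-\mu)q<1+n\gamma$. The integral then converges for small $\delta$.

\emph{The domain $\Omega_1$, $d=2$.} Use the covering by balls $\mathcal B=B_{c_0|x_j|}(x_j)$, with $z_0=|x_j|$ and $r=3z_0$. Choose $1-2/q<\mu<\min\{\mu_1,1-2/q+\beta\}$. The sum of \eqref{cell} is finite, because $|x|^{\mu-1-\delta}\in L^q_\loc(\R^2)$ for small $\delta$.

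Finally, let $1<q\le d$. Consider the map $f\mapsto D^2\tilde u|_{\Omega_i\cap B_{R_1}}$ given by \eqref{solop} with $Q=0$. It is bounded on $L^p$ for $p$ close to $1$, by Theorem \ref{Thess}, and for $d<p<q_i$, by the above. So it is bounded on $L^q$. The case already proved applies to $u-\tilde u$.
\end{proof}

\section{Optimality}\label{sharp}

In this section we prove Theorem \ref{Tsharp}. The coefficient is scalar and axisymmetric, and near the origin $\kappa=1+(k-1)\chi$. Put $Z_r=\Omega_2\cap\{r/2<z<5r\}$.

\begin{lemma}\label{aux}
\begin{enumerate}[\rm(a)]
\item Let $1+n\gamma<q<\infty$ and $\mu=1-(1+n\gamma)/q$. If $D^2h\in L^q(\Omega_2)$ near the origin, then there is $E\in\R^d$ with $\nabla h=E+o(|x|^\mu)$ as $x\to0$ in $\Omega_2$.
\item Let $0<\mu<1$. Let $G\in L^2$ have compact support in $\overline{\Omega_2}$, with $G=o(|x|^\mu)$ as $x\to0$. Then $\|D^2\Gamma*G-\int D^2\Gamma\,G\,dx\|_{2,Z_r}=o(r^\mu)$ as $r\to0$.
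\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $(y,z)\mapsto(y/r^\gamma,z/r)$ takes $Z_r$ to a fixed Lipschitz domain. Morrey's inequality there shows that the oscillation of $\nabla h$ on $Z_r$ is at most $Cr^\mu\|D^2h\|_{L^q(Z_r)}=o(r^\mu)$. Sum over dyadic $r$.

(b) Let $G_1$ be the part of $G$ in $\{z<20r\}$. Then $\|G_1\|_{L^2}=o(r^\mu)|Z_r|^{1/2}$ and $\int|D^2\Gamma||G_1|=o(r^\mu)$, and we use the $L^2$ boundedness of the singular integral. For the other part use $|D^2\Gamma(x-x')-D^2\Gamma(x')|\le Cr|x'|^{-d-1}$ for $x\in Z_r$.
\end{proof}

\begin{lemma}\label{hsol}
Let $a=e_1$ or $a=e_d$. There is a Lipschitz homogeneous solution $h$ near the origin such that $\nabla h\to E$ as $x\to0$ in $\Omega_2$, where $E$ is a nonzero multiple of $a$. Moreover,
\begin{equation}\label{rep}
\nabla h=a-D^2\Gamma*G,
\end{equation}
where $G\in L^2$ has compact support in $\overline{\Omega_2}$ and equals $(k-1)\chi\nabla h$ near the origin. If $a=e_1$, then $|h|\le C|y|$.
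\end{lemma}

\begin{proof}
Let $\nabla w=\T((\kappa-1)1_{B_R}a)$ and $h=a\cdot x+w$. Then $h$ is a homogeneous solution in $B_R$, and it is Lipschitz near the origin by Theorem \ref{Tgrad}. Formula \eqref{rep} holds with $G=(\kappa-1)(\nabla w+1_{B_R}a)$.

By Proposition \ref{CZ}, $\|G\|_{L^p}\to0$ as $R\to0$ for each $p<\infty$. Since $1+n\gamma>d$, we have $\chi|x|^{-d}\in L^{p'}_\loc$ for large $p$. So we can fix $R$ such that $a_*=a-\int D^2\Gamma\,G\ne0$.

Since $q_2>1+n\gamma$, Theorem \ref{Tpower} and Lemma \ref{aux}(a) give $\nabla h=E+o(|x|^\mu)$ in $\Omega_2$ for some $0<\mu<1$. If $E=0$, then Lemma \ref{aux}(b) applies to $G$, and \eqref{rep} gives $E=a_*$, a contradiction.

If $a=e_d$, then $h$ is even in each $y_j$. If $a=e_1$, then $h$ is odd in $y_1$, for a suitable additive constant, and even in the other $y_j$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsharp}{\rm(a)}]
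Take $h$ with $a=e_1$. Let $x_0=(0,z_0)$ and $\rho_0=\rho(z_0)$, and let $X=(Y,X_d)$ range over the shell $2\le|Y|\le3$, $|X_d|\le1$. By \eqref{rep},
\[
\rho_0\,D^2h(x_0+\rho_0X)=-\int D^3\Gamma(X-X')\,G(x_0+\rho_0X')\,dX'.
\]
As $z_0\to0$, the function $G(x_0+\rho_0X')$ tends to $(k-1)1_{\{|Y'|<1\}}E$. The kernel is integrable at infinity. So the right-hand side tends to a nonzero multiple of $D^2\partial_1\Gamma^{(n)}(Y)$, where $\Gamma^{(n)}$ is the fundamental solution of the Laplacian in $\R^n$. Since $n\ge2$, this limit does not vanish identically on the shell.

Let $W_r=\Omega_1\cap\{r<z<2r,\ |y|<3\rho(2r)\}$. This set contains at least $cr/\rho(r)$ disjoint shells. Hence, for small $r$,
\begin{equation}\label{low}
\int_{W_r}|D^2h|^q\ge c\,r^{1+\gamma(n-q)} .
\end{equation}
For $q=n+\theta$ the exponent is zero, and summing over dyadic $r$ settles the case $s\ge d$.

Now let $n\le s<d$. The function $g=(z^2+\gamma|y|^2)^{1/2}$ satisfies $\nabla g\cdot\nu=0$ on $S$; its level sets are those used in \cite{BDH}. Take $\zeta\in C_c^\infty(]1/2,4[)$ equal to $1$ on $[1,3]$, and put
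\[
u_r=\Theta_rh,\qquad \Theta_r=\zeta(g/r)\,\varphi_r(|y|),
\]
where $\varphi_r$ is constant on $[0,3\rho(4r)]$. Then $\nabla\Theta_r\cdot\nu=0$ on $S$. So $u_r$ solves the problem with $Q=0$ and source $f_r=-\kappa(2\nabla\Theta_r\cdot\nabla h+h\Delta\Theta_r)$. For $r_j=8^{-j}$ the functions $u_{r_j}$ have disjoint supports. The sums below run over large $j$ and converge in $H^1$.

If $s>n$, take $\varphi_r=1$ and $q=q_*(s)<s$. Then $\|f_r\|_{L^s}\le Cr^{d/s-1}$. By \eqref{low} and the definition of $q_*$, also $\|D^2u_r\|_{L^q(\Omega_1)}\ge cr^{d/s-1}$. So $u=\sum j^{-1/q}r_j^{1-d/s}u_{r_j}$ has $f\in L^s$ and $D^2u\notin L^q(\Omega_1)$.

If $s=n$, put $L_r=\log(r/\rho(r))$. Let $\varphi_r=L_r$ for $|y|\le3\rho(4r)$ and $\varphi_r=\log(r/|y|)$ for $|y|\ge6\rho(4r)$, with $|\varphi_r^{(i)}|\le C|y|^{-i}$ for $i=1,2$. Since $|h|\le C|y|$,
\[
|f_r|\le C|y|^{-1}1_{\{|y|>\rho(r)\}}+Cr^{-1}\big(1+|\log(r/|y|)|\big).
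\]
Hence $\int|f_r|^n\le CrL_r$, whereas $\int_{\Omega_1}|D^2u_r|^n\ge crL_r^n$ by \eqref{low}. The number $L_{r_j}$ is a positive multiple of $j$, and $n\ge2$. So $u=\sum(j^3r_j)^{-1/n}u_{r_j}$ has $f\in L^n$ and $D^2u\notin L^n(\Omega_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsharp}{\rm(b)}]
Here $\mu_2<1$. Take $h$ with $a=e_d$, and suppose that $D^2h\in L^{q_2}(\Omega_2)$ near the origin. Then $\nabla h=E+o(|x|^{\mu_2})$ in $\Omega_2$. Let $N=\Gamma*1_{P_R}$. Apply Lemma \ref{aux}(b) to $G-(k-1)1_{P_R}E$ and use \eqref{rep}. This gives a constant $c_*$ with
\[
\|\partial_z^2N-c_*\|_{2,Z_r}=o(r^{\mu_2}).
\]
The function $\partial_z^2N$ is harmonic in $P_R$. The mean value property on balls of radius $\rho(r)/2$ therefore gives $\int_r^{4r}|\partial_z^2N(0,z)-c_*|\,dz=o(r^{1+\mu_2})$. With $(c_1,\dots,c_4)=(-1,3,-3,1)$, the third difference satisfies
\begin{equation}\label{third}
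\Delta_r:=\sum_{j=1}^4c_jN(0,jr)=o(r^{2+\mu_2}).
\end{equation}
We show that this is false. Note that $\sum c_jj^p>0$ for $p>2$.

\emph{Let $d\ge3$.} Then $2+\mu_2=2\gamma<3$. We claim that the set $P_{8r}$ contributes $-(c+o(1))\rho(jr)^2L$ to $N(0,jr)$, where $c>0$ is independent of $j$, $L=1$ for $d\ge4$, and $L=\log(r/\rho(r))$ for $d=3$. For $d\ge4$, dilate by $1/\rho(jr)$ about $(0,jr)$ and use that $\Gamma$ is integrable over a cylinder. For $d=3$ the contribution is
\[
-\frac14\int_0^{8r}\frac{\rho(z)^2\,dz}{|z-jr|+\rho(r)}+O(\rho(r)^2)=-\frac12\rho(jr)^2L+O(\rho(r)^2).
\]
The rest of $P_R$ contributes at most $Cr^3\int_{8r}^Rz^{n\gamma-d-1}dz=o(r^{2\gamma}L)$ to $\Delta_r$. Hence $|\Delta_r|\ge cr^{2\gamma}L$, which contradicts \eqref{third}.

\emph{Let $d=2$.} Then $2+\mu_2=1+\gamma$, with $1<\gamma<2$ and $\gamma\ne3/2$. Substitute $x'=(r^\gamma Y,r\tau)$ in the integral defining $N$. By dominated convergence,
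\[
r^{-1-\gamma}\Delta_r\to\frac1\pi\int_0^\infty\tau^\gamma\sum_jc_j\log|j-\tau|\,d\tau=\frac1\pi\sum_jc_j\Phi(j),
\]
where
\[
\Phi(\xi)=\int_0^\infty\tau^\gamma\Big(\log\Big|1-\frac\xi\tau\Big|+\frac\xi\tau+\frac{\xi^2}{2\tau^2}\Big)d\tau=\xi^{1+\gamma}\Phi(1).
\]
An integration by parts gives
\[
\Phi(1)=\frac1{1+\gamma}\,{\rm p.v.}\!\int_0^\infty\frac{\tau^{\gamma-2}}{1-\tau}\,d\tau=\frac{\pi\cot(\pi\gamma)}{1+\gamma}\ne0 .
\]
This again contradicts \eqref{third}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsharp}{\rm(c)} and {\rm(e)}]
Here $d=2$. Let $x$ lie in a narrow cone about the negative $z$-axis, and let $x'\in\overline{\Omega_2}$ be close to the origin. Then $x-x'$ also lies in such a cone. For $i=2,3$, the kernel $\partial_z^i\Gamma(x-x')$ has a fixed sign there and is comparable in size to $|x-x'|^{-i}$.

For (c) we have $1<\gamma<2$. Take $h$ with $a=e_2$. Since $G\to(k-1)E$ in $\Omega_2$, formula \eqref{rep} gives $|\partial_z^2h(x)|\ge c|x|^{\gamma-2}-C$ in the cone. This is not in $L^{q_1}$, as $q_1=2/(2-\gamma)$.

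For (e), take $u=\Gamma*(1_{B_R}\,da)$. Then $|\partial_z^2u(x)|\ge c|x|^{-1}-C$ in the cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsharp}{\rm(d)}]
Let $u$ be the homogeneous solution in a small ball $B_R$ with boundary values $y_1$. By uniqueness and symmetry, $u=y_1\phi(r,z)$ with $r=|y|$. The maximum principle in $\{y_1>0\}$ gives $\phi>0$. Suppose that $\nabla u$ is bounded near the origin. Then $\phi$ is bounded there, and $|\nabla\phi|\le C/r$.

Regard $\phi$ and $\kappa$ as functions of $X=(Y,z)\in\R^{n+2}\times\R$ through $r=|Y|$. Then $\phi\in H^1$ near $X=0$, and the equation for $u$ becomes
\[
-\divv_X(\kappa\nabla_X\phi)=\frac{\partial_r\kappa}r\,\phi=(1-k)\,\frac\phi r\,\delta_0(r-\rho(z))\,1_{\{z>0\}}\ \ge0,
\]
where $\delta_0$ is the Dirac mass. This holds across $\{Y=0\}$, which has zero capacity.

So $\phi$ is a positive supersolution. By the weak Harnack inequality, $\phi\ge c>0$ near the origin. Moreover, $\phi$ dominates the Green potential of the right-hand side in a small ball of $\R^{d+2}$. Near the centre of that ball, the Green function is at least $c|X-X'|^{-d}$ by \cite{LSW}. Fatou's lemma gives, for some small $z_1>0$,
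\[
\liminf_{X\to0}\phi(X)\ge c\int_0^{z_1}\rho(z)^n\,z^{-d}\,dz=\infty .
\]
This contradicts the boundedness of $\phi$.
\end{proof}

\appendix
\section{Auxiliary estimates}

The first lemma is the classical estimate near a regular interface, in scaled form.

\begin{lemma}\label{local}
Assume {\rm(C1)} and let $1<t,q<\infty$. Let $B$ be an admissible ball with centre $x_0$ and radius $r$. Let $u\in W^{1,t}(B)$ solve
\[
-\divv(\kappa\nabla u)=f+\divv F-Q\,da,
\]
with $f\in L^q(B)$, $F\in W^{1,q}(B\setminus S)$ and $Q\in W^{1,q}(B)$. Put $G=(F,Q)$. Then, with derivatives taken off $S$,
\[
\|\nabla u\|_{q,B/2}+r\|D^2u\|_{q,B/2}\le C\big(\|\nabla u\|_{t,B}+r\|f\|_{q,B}+\|G\|_{q,B}+r\|\nabla G\|_{q,B}\big).
\]
If $q>d$ and $r\le c_0\ell(x_0)$, the right-hand side also bounds $\sup_{B/2\setminus S}|\nabla u|$. The constant depends on $\kappa$ only through $k_0$, $k_1$ and the Lipschitz constants of $\kappa_1,\kappa_2$.
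\end{lemma}

\begin{proof}
If $B$ misses $S$, this is the interior estimate. Suppose that $B$ meets $S$.

If $r\le c_0\ell(x_0)$, then $\rho$ is comparable to $\ell(x_0)$ on $B$, and the curvatures of $S$ are at most $C/\rho$. After dilation by $1/r$, a map with uniformly bounded $C^{1,1}$ norm flattens $S$. If $d=2$ and $r\le c_0|x_0|$, use the map $(y,z)\mapsto(y\rho(z_0)/\rho(z),z)$. By (C2) it is uniformly $C^{1,1}$ after the dilation, and it takes $S$ to two parallel lines.

In both cases we arrive at interfaces $\{x_1=\tau_j\}$, with coefficients that are Lipschitz in each layer. Each surface source has the form
\[
\tilde Q\,\delta_0(x_1-\tau_j)=\partial_1\big(1_{\{x_1>\tau_j\}}\tilde Q\big)-1_{\{x_1>\tau_j\}}\partial_1\tilde Q,\qquad \tilde Q\in W^{1,q},
\]
so it can be absorbed into $F$ and $f$.

For uniformly elliptic coefficients that are measurable in $x_1$ and uniformly continuous in the other variables, the $W^{1,p}$ estimates and unique solvability hold for all $1<p<\infty$ \cite[Theorem 2.2]{DK}. Their localised form bounds $\nabla u$ in $L^q$. Applied to difference quotients, it bounds $\nabla\partial_ju$ in $L^q$ for $j\ge2$. In each layer, the equation then gives $\partial_1^2u$. No constant depends on the distance between the interfaces. With a single interface, the supremum bound follows from Sobolev's embedding on either side.
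\end{proof}

The second lemma rests on Newton's theorem: inside an ellipsoid $V$, the potential $\Gamma*1_V$ is a quadratic polynomial with positive definite Hessian (see \cite{DF}). By a linear change of variables, the same holds for $\Gamma_A*1_V$.

\begin{lemma}\label{pot}
Let $\rho(z)=z^\gamma$ and $N=\Gamma_A*1_{P_R}$. The following hold uniformly in $A$.
\begin{enumerate}[\rm(a)]
\item For $0<\mu<\mu_2$, $|D^3N|\le C_{R,\mu}\,z^{\mu-1}$ in $P_{R/2}$.
\item For $d=2$ and $0<\mu<\mu_1$, $|D^3N|\le C_{R,\mu}\,|x|^{\mu-1}$ in $B_{R/2}\setminus S$.
\item For small $R$, $0<z<R/2$ and every constant matrix $A'$, the matrix $I+D^2N(0,z)(A'-A)$ has an inverse bounded by a constant $C(d,k_0,k_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $d=2$, $\gamma=3/2$ is treated at the end of the proof. Fix $x=(y,z)\in P_{R/2}$ and write $\rho=\rho(z)$. We compare $P_R$ with a combination of two ellipsoids. Let $\phi(z')=(z')^{2\gamma}$, and for $j=1,2$ put
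\[
\phi_j(z+h)=\phi(z)+\phi'(z)h-(j-\tfrac12)\phi''(z)h^2,\qquad V_j=\{x':|y'|^2<\phi_j(z')\}.
\]
These ellipsoids contain $x$ and lie in $\{|y'|\le C\rho,\ |z'-z|\le Cz\}$. Fix a small $c>0$. For $|h|\le cz$, the values of $\phi,\phi_1,\phi_2$ at $z+h$ are comparable to $\rho^2$, and
\begin{equation}\label{osc}
|\phi_j-\phi|\le C\rho^2h^2/z^2,\qquad |\phi-2\phi_1+\phi_2|\le C\rho^2|h|^3/z^3 .
\end{equation}
By Newton's theorem,
\[
D^3N(x)=\int D^3\Gamma_A(x-x')\,\big(1_{P_R}-2\cdot1_{V_1}+1_{V_2}\big)(x')\,dx' ,
\]
and the integrand vanishes near $x$.

For $0<|h|\le cz$, the slice $z'=z+h$ contributes $\Lambda(\phi)-2\Lambda(\phi_1)+\Lambda(\phi_2)$, where
\[
\Lambda(\sigma)=\int_{|y'|^2<\sigma}D^3\Gamma_A(y-y',-h)\,dy'.
\]
The derivative $\Lambda'(\sigma)$ is an integral over the sphere $|y'|^2=\sigma$, and $|D^3\Gamma_A|\le C|\cdot|^{-n-2}$. For $\sigma$ comparable to $\rho^2$ this gives
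\[
|\Lambda'|\le C\Lambda_0,\qquad |\Lambda''|\le C\Lambda_0\Big(\frac1{\rho^2}+\frac1{\rho|h|}\Big),\qquad \Lambda_0=\frac{\min\{|h|,\rho\}^{n-1}}{\rho\,|h|^{n+2}} .
\]
By Taylor's formula and \eqref{osc}, the slice contributes at most
\[
C\Lambda_0\,\frac{\rho^2|h|^3}{z^3}\Big(1+\frac{|h|}z+\frac\rho z\Big)\le C\frac\rho{z^3}\min\{1,\rho/|h|\}^{n-1}.
\]
Its integral over $|h|\le cz$ is at most $C\rho/z^2$ for $n=1$, and at most $C\rho^2z^{-3}(1+\log(z/\rho))$ for $n\ge2$. The region $|h|>cz$ contributes at most
\[
Cz^{n(\gamma-1)-1}+C\int_z^R\tau^{n(\gamma-1)-2}\,d\tau .
\]
Each of these terms is bounded by $Cz^{\mu-1}$.

(c) Let $x=(0,z)$ and $H_1=D^2(\Gamma_A*1_{V_1})(x)$. By \eqref{osc},
\[
|D^2N(x)-H_1|\le C\int_{|h|\le cz}\frac{\rho^nh^2z^{-2}}{(\rho+|h|)^{d}}\,dh+CR^{n(\gamma-1)}\le CR^{\gamma-1}.
\]
So it suffices to treat $H_1$. The matrix $\tilde H=A^{1/2}H_1A^{1/2}$ is nonnegative with trace $1$, so $0\le\tilde H\le I$. With $\tilde A=A^{-1/2}A'A^{-1/2}$ we get
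\[
\det\big(I+H_1(A'-A)\big)=\det\big(I-\tilde H+\tilde H^{1/2}\tilde A\tilde H^{1/2}\big)\ge(k_0/k_1)^d .
\]
Since the entries are bounded, so is the inverse.

(b) Change variables linearly so that $A=I$, and identify the plane with $\mathbb C$. Let $\xi_1,\xi_2$ be the images of $e_1,e_2$. Off $\partial P_R$ the function $N$ is real with locally constant Laplacian, so $|D^3N|\le C|\partial_w^3N|$. The Cauchy--Pompeiu formula gives, on both sides of $\partial P_R$,
\begin{equation}\label{Cauchy}
\partial_w^3N(w)=c\oint_{\partial P_R}\frac{d\bar\xi}{(\xi-w)^2}.
\end{equation}
The end $z=R$ contributes a bounded function. On the two branches $\xi_\pm(\tau)=\xi_2\tau\pm\xi_1\tau^\gamma$, put $g_\pm=\overline{\xi_\pm'}/\xi_\pm'$ and integrate by parts. The boundary terms at the tip cancel, because $g_+(0)=g_-(0)$. We are left with the Cauchy integrals
\[
\int_0^R\frac{g_\pm'(\tau)\,d\tau}{\xi_\pm(\tau)-w},\qquad |g_\pm'|+\tau|g_\pm''|\le C\tau^{\mu-1}.
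\]
Use a smooth cut-off to separate the range where $\tau$ is comparable to $|w|$. Outside this range $|\xi_\pm-w|\ge c\max\{\tau,|w|\}$, so the contribution is at most $C|w|^{\mu-1}$. Inside it, dilation by $1/|w|$ gives a density with compact support and Lipschitz norm at most $C|w|^{\mu-1}$, on a uniformly $C^2$ arc. The Plemelj--Privalov theorem yields the same bound.

\emph{Part {\rm(a)} for $d=2$ and $\gamma=3/2$.} By (b), only small $w$ matter. Near the tip, $S$ is the curve $\xi(\tau)=\xi_2\tau^2+\xi_1\tau^3$, $\tau\in\R$. Fix a small $\tau_0>0$. By \eqref{Cauchy},
\[
\partial_w^3N(w)=c\int_{-\tau_0}^{\tau_0}\frac{2\bar\xi_2\tau+3\bar\xi_1\tau^2}{(\xi(\tau)-w)^2}\,d\tau+O(1).
\]
For small $w$, the equation $\xi(\tau)=w$ has exactly two roots in the disc $|\tau|<\tau_0$, and $|\xi(\tau)-w|\ge c$ on its boundary. For $w$ in the peak, neither root is real. On the axis $w=\lambda\xi_2$, $\lambda>0$, the roots are
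\[
\pm\sqrt\lambda-\frac{\xi_1}{2\xi_2}\lambda+O(\lambda^{3/2}).
\]
Since $\xi_1/\xi_2\notin\R$, they lie in the same half-plane. The peak is connected, so this remains true for all small $w$ in it. Deforming the path of integration onto the semicircle in the other half-plane shows that $D^3N$ is bounded in the peak.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R.~Adams and L.~I.~Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{AM} P.~Auscher and J.~M.~Martell, Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I, \emph{Adv. Math.} 212 (2007), 225--276.

\bibitem{AL} M.~Avellaneda and F.-H.~Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.

\bibitem{BDH} D.~Bothe, P.-E.~Druet and R.~Haller, Gradient and Hessian regularity in elliptic transmission problems near a point cusp, arXiv:2404.05827.

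\bibitem{CP} L.~A.~Caffarelli and I.~Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

\bibitem{DF} E.~DiBenedetto and A.~Friedman, Bubble growth in porous media, \emph{Indiana Univ. Math. J.} 35 (1986), 573--606.

\bibitem{DK} H.~Dong and D.~Kim, Elliptic equations in divergence form with partially BMO coefficients, \emph{Arch. Ration. Mech. Anal.} 196 (2010), 25--70.

\bibitem{DX1} H.~Dong and L.~Xu, Gradient estimates for divergence form elliptic systems arising from composite material, arXiv:1903.09914.

\bibitem{DX2} H.~Dong and L.~Xu, Higher regularity for solutions to equations arising from composite materials, arXiv:2206.06321.

\bibitem{E} J.~D.~Eshelby, The determination of the elastic field of an ellipsoidal inclusion, and related problems, \emph{Proc. Roy. Soc. London A} 241 (1957), 376--396.

\bibitem{LN} Y.~Y.~Li and L.~Nirenberg, Estimates for elliptic systems from composite material, \emph{Comm. Pure Appl. Math.} 56 (2003), 892--925.

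\bibitem{LV} Y.~Y.~Li and M.~Vogelius, Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients, \emph{Arch. Ration. Mech. Anal.} 153 (2000), 91--151.

\bibitem{LSW} W.~Littman, G.~Stampacchia and H.~F.~Weinberger, Regular points for elliptic equations with discontinuous coefficients, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 43--77.

\bibitem{MOV} J.~Mateu, J.~Orobitg and J.~Verdera, Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings, arXiv:0802.1185.

\bibitem{Me} N.~G.~Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem{MN} A.~B.~Movchan and S.~A.~Nazarov, Asymptotic behavior of the stress-strained state near sharp inclusions, \emph{Dokl. Akad. Nauk SSSR} 290 (1986), 48--51.

\bibitem{PT} M.~Prats and X.~Tolsa, A $T(P)$ theorem for Sobolev spaces on domains, arXiv:1406.4769.

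\bibitem{Sa} M.~Sakai, Regularity of a boundary having a Schwarz function, \emph{Acta Math.} 166 (1991), 263--297.

\bibitem{Sh} Z.~Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, \emph{Ann. Inst. Fourier} 55 (2005), 173--197.

\end{thebibliography}
\end{document}
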